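\documentclass{amsart}
\usepackage{enumerate,amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\renewcommand{\L}{\mathscr L}
\newcommand{\D}{\mathscr D}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\Null}{\mathsf N}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Short proofs for the Ornstein-Uhlenbeck Hodge-Dirac operator]
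{Short proofs of group generation and finite speed of propagation for Ornstein-Uhlenbeck operators in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the Hodge-Dirac operator of an analytic Ornstein-Uhlenbeck operator $\L$ on a Banach space. Van Neerven and Portal showed that $i\D$ is the generator of a $C_0$-group in $L^p$ exactly when $p=2$ and $\L$ is self-adjoint, and that this group propagates with finite speed. We prove both theorems using only functions of one or two linear functionals. The first proof does not need the optimal angle of analyticity. The second needs neither iterated commutators nor a Rademacher theorem. It also dispenses with the spectral gap, and applies to every finite Radon measure for which the gradient is closable.
\end{abstract}

\keywords{Ornstein-Uhlenbeck operator, Hodge-Dirac operator, $C_0$-group, finite speed of propagation, energy estimate}
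\maketitle

\section{Introduction}

In this note we give short proofs of the two main theorems of van Neerven and Portal \cite{NP} on the operators
\begin{equation}\label{eq:D}
\L=-\frac12\nabla_H^*B\nabla_H,\qquad
\D=\begin{bmatrix}0&\nabla_H^*B\\ \nabla_H&0\end{bmatrix}.
\end{equation}
Here $\L$ is an Ornstein-Uhlenbeck operator with invariant measure $\mu$ on a Banach space $E$, and $\nabla_H$ is the gradient along a Hilbert space $H$ with embedding $i_H:H\hookrightarrow E$. Definitions are collected in Section \ref{sec:OU}.

The first result, \cite[Theorem 4.1]{NP}, decides when the wave equation for $\L$ is well posed in $L^p$. The condition $H\ne\{0\}$, which is tacit in \cite{NP}, only excludes the case of a point mass $\mu$.

\begin{theorem}\label{thm:group}
Suppose that Assumptions \ref{ass:mu} and \ref{ass:an} are satisfied and that $H\neq\{0\}$. For $1<p<\infty$ these conditions are equivalent:
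\begin{enumerate}[\rm(i)]
\item $i\D$ generates a $C_0$-group on $L^p(E,\mu)\oplus L^p(E,\mu;H)$;
\item $i\D$ generates a $C_0$-group on $L^p(E,\mu)\oplus\overline{\Ran_p(\nabla_H)}$;
\item $i\sqrt{-\L}$ generates a $C_0$-group on $L^p(E,\mu)$;
\item $\L$ generates a $C_0$-cosine family on $L^p(E,\mu)$;
\item $p=2$ and $\L$ is self-adjoint.
\end{enumerate}
\end{theorem}

In \cite{NP} this is deduced from Fattorini's theorem on square roots of cosine generators and from the exact sector of analyticity of $e^{t\L}$ in $L^p$. That sector was found by Chill, Fa\v sangov\'a, Metafune and Pallara \cite{CFMP} in finite dimensions, and by Maas and van Neerven \cite{MN} in general. We use neither result. The obstruction comes from applying H\"older's inequality to one pair of exponentials.

The second result, \cite[Theorem 5.4]{NP}, gives that paper its title.

\begin{theorem}\label{thm:speed}
Suppose that Assumption \ref{ass:mu} is satisfied and that $\L$ is self-adjoint. If $u\in L^2(E,\mu)\oplus L^2(E,\mu;H)$ is supported in a closed set $K\subseteq E$, then
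\[
\supp(e^{it\D}u)\subseteq\{x\in E:\ \dist(x,K)\le\|i_H\|\,|t|\},\qquad t\in\R.
\]
\end{theorem}

The statement in \cite{NP} has a further hypothesis, which amounts to a spectral gap for $\L$. Its proof has two parts. The method of McIntosh and Morris \cite{MM} bounds all iterated commutators of $e^{it\D}$ with a Lipschitz cut-off function. An appendix then shows that this function lies in the domain of $\nabla_H$, by means of an infinite-dimensional Rademacher theorem and the Karhunen-Lo\`eve expansion.

The other standard approaches are energy estimates on cones \cite{Fr,Ch} and exponential weights combined with complex analysis \cite{CS,SW}. They too use functions built from the distance. In infinite dimensions one must first show that these belong to the Sobolev space, for instance by writing the norm as a supremum of linear functionals and passing to a weak limit, as in \cite{RS}. See \cite{DS,AGSS} for recent work on this Rademacher property.

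Our proof never differentiates the distance. By linearity it is enough to show that nothing propagates from one small ball to another that is too far away. Two such balls lie on opposite sides of a slab, and the energy estimate across a slab needs only a weight that depends on one linear functional. Such a weight is in the domain of $\nabla_H$ by definition.

The tools are classical. Exponentials are the usual test functions for necessary conditions in real and complex hypercontractivity \cite{Ne,We,Ja}, and it is known from \cite{GN,CFMP,MN} that analyticity of an Ornstein-Uhlenbeck semigroup goes together with contractivity. The energy method is that of Friedrichs \cite{Fr}. Treating one direction at a time is familiar for hyperbolic systems on $\R^d$; see Rauch \cite{Ra}. Our contribution is to show that these tools suffice for both theorems in infinite dimensions.

Theorem \ref{thm:group} is proved in Section \ref{sec:group}, and a stronger form of Theorem \ref{thm:speed} in Section \ref{sec:speed}. The two sections are independent.

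\section{Ornstein-Uhlenbeck operators}\label{sec:OU}

We work in the setting of \cite{NP}. The spaces $E$ and $H$ are real, the embedding $i_H$ is bounded and injective, and $A$ generates a $C_0$-semigroup $S$ on $E$. Function spaces are complexified, and $p'$ is the exponent conjugate to $p$.

\begin{assumption}\label{ass:mu}
The form $(a,b)\mapsto\int_0^\infty\lb i_H^*S(s)^*a,i_H^*S(s)^*b\rb_H\ds$ on $E^*$ is finite, and is the covariance of a centred Gaussian Radon measure $\mu$ on $E$.
\end{assumption}

The same integral over $[0,t]$ is then the covariance of a centred Gaussian random variable $Y_t$ in $E$. The \emph{Ornstein-Uhlenbeck semigroup}
\[
P(t)f(x)=\E f(S(t)x+Y_t)
\]
leaves $\mu$ invariant and is a $C_0$-semigroup of contractions on $L^p(E,\mu)$; see \cite{GN}. We write $\L_p$, or simply $\L$, for its generator.

\begin{assumption}\label{ass:an}
The semigroup $P$ is analytic on $L^2(E,\mu)$.
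\end{assumption}

This is automatic if $\L$ is self-adjoint. We regard elements of $E^*$ as functions on $E$. For a \emph{cylindrical function} $f=\phi(a_1,\dots,a_n)$, with $a_j\in E^*$ and $\phi\in C^1_{\rm b}(\R^n)$, put
\[
\nabla_Hf=\sum_{j=1}^n\partial_j\phi(a_1,\dots,a_n)\,i_H^*a_j .
\]
Under our assumptions, two known facts give meaning to \eqref{eq:D}. First, $\nabla_H$ is closable from $L^p(E,\mu)$ to $L^p(E,\mu;H)$ \cite[Proposition 8.7]{GN}. Its closure has domain $\Dom_p(\nabla_H)$ and range $\Ran_p(\nabla_H)$. Second, there is a bounded operator $B$ on $H$ with $B+B^*=2I$ such that $-\L_2$ is the operator of the form $\frac12\lb B\nabla_Hf,\nabla_Hg\rb$ on $\Dom_2(\nabla_H)$ \cite{MN}. In $L^p$, the symbol $\nabla_H^*$ denotes the adjoint of the gradient in $L^{p'}$, and $\D$ has its natural domain.

We record how $\L$ acts on linear functions. Approximation by $n\sin(a/n)$ shows that $\nabla_Ha=i_H^*a$ for $a\in E^*$. Also $P(t)a=S(t)^*a$. So for $a\in\Dom(A^*)$ we have $P(t)a-a=\int_0^tP(s)A^*a\ds$, pointwise and hence in $L^p$. Therefore $a\in\Dom(\L_p)$ for all $1<p<\infty$, with $\L a=A^*a$, and
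\begin{equation}\label{eq:linear}
\int_E(\L a)\,b\dmu=-\frac12\lb Bi_H^*a,i_H^*b\rb_H,\qquad a,b\in\Dom(A^*).
\end{equation}
The space $i_H^*\Dom(A^*)$ is dense in $H$, because $\Dom(A^*)$ separates the points of $E$ and $i_H$ is injective. If $\L_2$ is self-adjoint, \eqref{eq:linear} thus gives $B=B^*$, that is, $B=I$. The converse is clear from the form.

\section{The $C_0$-groups generated by $i\D$ and $i\sqrt{-\L}$}\label{sec:group}

The hypotheses of Theorem \ref{thm:group} are in force in this section. We write $(f,g)=\int_Efg\dmu$ for the bilinear pairing of $L^p$ and $L^{p'}$.

\begin{proposition}\label{prop:angle}
If $P$ is an analytic $C_0$-semigroup of angle $\pi/2$ on $L^p(E,\mu)$, then $p=2$ and $B=I$.
\end{proposition}

\begin{proof}
Fix $a,b\in\Dom(A^*)$ and put
\[
g=a+ib,\qquad k=(p-1)a-ib .
\]
Then $|e^g|^p=|e^k|^{p'}=e^ge^k=e^{pa}$, so that
\begin{equation}\label{eq:holder}
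(e^g,e^k)=\|e^g\|_p\|e^k\|_{p'} .
\end{equation}
Let $X$ have law $\mu$ and be independent of $Y_t$. Then $X_t=S(t)X+Y_t$ also has law $\mu$. The real and imaginary parts of $Z=g(X_t)+k(X)$ are centred and jointly Gaussian. Hence
\[
(P(t)e^g,e^k)=\E e^Z=\exp\big(\tfrac12\E Z^2\big)
=\exp\big(\tfrac12(g,g)+\tfrac12(k,k)+(P(t)g,k)\big).
\]
Comparing with $t=0$ and continuing analytically, we obtain
\[
(P(z)e^g,e^k)=(e^g,e^k)\,e^{(P(z)g-g,\,k)},\qquad\Re z>0 .
\]
By \eqref{eq:holder} and H\"older's inequality, $\Re(P(z)g-g,k)\le\log\|P(z)\|$. Replacing $a,b$ by $na,nb$ multiplies the left-hand side by $n^2$, so in fact
\[
\Re(P(z)g-g,k)\le0,\qquad\Re z>0.
\]

Put $z=re^{i\theta}$, divide by $r$ and let $r\downarrow0$. This gives $\Re[e^{i\theta}(\L g,k)]\le0$ for all $|\theta|<\pi/2$. Letting $\theta\to\pm\pi/2$, we find
\[
0=\Im(\L g,k)=(p-1)(\L b,a)-(\L a,b).
\]
By \eqref{eq:linear} and density, $B=(p-1)B^*$. Adding this identity to its adjoint gives $2I=2(p-1)I$. Thus $p=2$ and $B=B^*=I$.
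\end{proof}

What remains is general semigroup theory. We use two standard facts, valid in any Banach space. If $T$ generates a $C_0$-group, then $T^2$ generates the cosine family $\frac12(e^{tT}+e^{-tT})$. The generator of a cosine family generates an analytic $C_0$-semigroup of angle $\pi/2$. See \cite[Example 3.14.15 and Theorem 3.14.17]{ABHN}.

\begin{proof}[Proof of Theorem \ref{thm:group}]
(v)$\Rightarrow$(iii)$\Rightarrow$(iv): Use Stone's theorem, and then the identity $(i\sqrt{-\L})^2=\L$.

\smallskip
(iv)$\Rightarrow$(i), (ii), (v): Proposition \ref{prop:angle} gives $p=2$ and $B=I$. So $\L$ and $\D$ are self-adjoint, which yields (v) and (i). The unitary group $e^{it\D}$ fixes every element of $\{0\}\oplus\Null(\nabla_H^*)$. It therefore restricts to the orthogonal complement, which is the space in (ii).

\smallskip
(i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iv): In both cases the diagonal operator $-\frac12\D^2$ generates a cosine family. Hence so does its first entry $G=-\frac12\nabla_H^*B\nabla_H$ on $L^p(E,\mu)$. The domains $\Dom_q(\nabla_H)$ decrease with $q$, so $G\subseteq\L_2$ if $p\ge2$, and $\L_2\subseteq G$ if $p\le2$. For large $\lambda$ it follows that
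\[
(\lambda-G)^{-1}=(\lambda-\L_2)^{-1}=(\lambda-\L_p)^{-1}\quad\text{on }L^2\cap L^p.
\]
By density, $G=\L_p$.
\end{proof}

\begin{remark}
As in \cite{NP}, one may also read (i) as saying that $i\D$ generates a group in $L^2$ which extends from $L^2\cap L^p$ to a $C_0$-group in $L^p$. The theorem is unaffected. The last step, applied in $L^2$, then shows that the cosine family of $\L_2$ extends to one on $L^p(E,\mu)$, and Laplace transforms identify its generator as $\L_p$.
\end{remark}

\section{Speed of propagation}\label{sec:speed}

In this section $\mu$ is any finite Radon measure on $E$ for which $\nabla_H$ is closable in $L^2$, and $B=I$. Then $\D$ is self-adjoint on $\mathscr H=L^2(E,\mu)\oplus L^2(E,\mu;H)$. For $u=(f,g)\in\mathscr H$ we write $|u|^2=|f|^2+|g|_H^2$ pointwise. A point lies outside $\supp(u)$ if $u=0$ almost everywhere in some neighbourhood of it. Since $\mu$ is Radon, $u=0$ almost everywhere outside $\supp(u)$.

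Let $\Ball_H$ be the closed unit ball of $H$, and $\Ball(x,\varepsilon)$ the open ball in $E$ with centre $x$ and radius $\varepsilon$.

\begin{theorem}\label{thm:general}
If $u\in\mathscr H$ is supported in a closed set $K\subseteq E$, then
\[
\supp(e^{it\D}u)\subseteq\overline{K+|t|\Ball_H},\qquad t\in\R,
\]
where the closure is taken in $E$.
\end{theorem}

Theorem \ref{thm:speed} follows, because $\|h\|_E\le\|i_H\|$ for $h\in\Ball_H$. We treat half-spaces first.

\begin{lemma}\label{lem:half}
Let $a\in E^*$, $r\in\R$ and $c=|i_H^*a|_H$. If $u\in\mathscr H$ vanishes almost everywhere on $\{a>r\}$, then $e^{it\D}u$ vanishes almost everywhere on $\{a>r+c|t|\}$.
\end{lemma}

\begin{proof}
Choose a non-decreasing $\phi\in C^2_{\rm b}(\R)$ which is zero on $(-\infty,r]$ and positive on $(r,\infty)$. The cylindrical functions $\eta_s=\phi(a-cs)$ satisfy
\begin{equation}\label{eq:eikonal}
-\partial_s\eta_s=c\,\phi'(a-cs)=|\nabla_H\eta_s|_H .
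\end{equation}
We claim that for every $v\in\mathscr H$,
\begin{equation}\label{eq:energy}
\int_E\eta_{|t|}\,|e^{it\D}v|^2\dmu\le\int_E\eta_0\,|v|^2\dmu .
\end{equation}
This proves the lemma, since for $v=u$ the right-hand side is zero.

By density we may assume $v\in\Dom(\D)$. Write $w=(f,g)=e^{\pm is\D}v\in\Dom(\D)$, with the sign of $t$. The product rule $\nabla_H(\eta_sf)=\eta_s\nabla_Hf+f\nabla_H\eta_s$ holds for cylindrical $f$. It passes to $\Dom_2(\nabla_H)$ because $\eta_s$ and $\nabla_H\eta_s$ are bounded. Therefore
\[
\lb\D w,\eta_sw\rb=\lb g,\nabla_H(\eta_sf)\rb+\lb\nabla_Hf,\eta_sg\rb
=2\Re\lb\eta_s\nabla_Hf,g\rb+\lb g,f\nabla_H\eta_s\rb .
\]
Only the last term contributes to the imaginary part. Using \eqref{eq:eikonal}, we get
\begin{align*}
\frac{\rm d}{{\rm d}s}\int_E\eta_s|w|^2\dmu
&=\int_E(\partial_s\eta_s)|w|^2\dmu\mp2\Im\lb\D w,\eta_sw\rb\\
&\le-\int_E|\nabla_H\eta_s|_H\,\big(|f|^2+|g|_H^2-2|f|\,|g|_H\big)\dmu\le0 .
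\end{align*}
Integration over $0\le s\le|t|$ gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $y\notin\overline{K+|t|\Ball_H}$, and choose $\varepsilon>0$ such that $\Ball(y,2\varepsilon)$ misses $K+|t|\Ball_H$. We show that $e^{it\D}u=0$ almost everywhere on $\Ball(y,\varepsilon)$.

The measure $\mu$ is carried by countably many compact sets. So, up to a null set, $K$ is covered by countably many balls $\Ball(x,\varepsilon)$ with $x\in K$. Making this cover disjoint writes $u$ as an orthogonal sum of functions, each vanishing outside one of the balls. As $e^{it\D}$ is linear and bounded, we may assume that $u$ itself vanishes outside $\Ball(x,\varepsilon)$ for some $x\in K$.

The Hahn-Banach theorem separates the convex set $x+|t|\Ball_H$ from the open ball $\Ball(y,2\varepsilon)$ by some $a\in E^*$ of norm one. With $c=|i_H^*a|_H$, this reads
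\[
a(x)+c|t|\le a(y)-2\varepsilon .
\]
Put $r=a(x)+\varepsilon$. Then $a<r$ on $\Ball(x,\varepsilon)$, while $a>a(y)-\varepsilon\ge r+c|t|$ on $\Ball(y,\varepsilon)$. Lemma \ref{lem:half} completes the proof.
\end{proof}

\begin{remark}
If $u$ vanishes almost everywhere outside a Borel set $K$, then $e^{it\D}u$ vanishes almost everywhere outside $K+|t|\Ball_H$, with no closure. For compact $K$ this set is already closed, since $\Ball_H$ is weakly compact in $E$. The general case follows by exhausting $K$ in measure by compact subsets. Thus the speed is at most one for the extended distance $|x-y|_H$. For a related direction-dependent refinement of finite speed, see \cite[Section 3]{MM}.
\end{remark}

\end{document}
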